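\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\ev}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\erf}{erf}

\title{Sharp bulk asymptotics for the truncated circular beta ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

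\begin{document}
\maketitle

\begin{abstract}
Li, Liu and Najnudel proved that the normalized Blaschke product of the size $n$ truncated circular beta ensemble converges to the i.i.d.\ Gaussian analytic function on compact subsets of the unit disk. We find the range and the accuracy of this approximation. It holds around a point $w_n$ if and only if $n(1-|w_n|)\to\infty$, and we give a coupling with an error of optimal order. This yields the edge-to-bulk transition asked for by Li and Valk\'o. For $\beta\ne2$, the total variation distance between the eigenvalues and the Gaussian zeros in the disk of radius $r\ge1/2$ has exact order $\min\{1,n^{-1}(1-r)^{-3/2}\}$. It passes from $0$ to $1$ along an error function in the window $1-r\asymp n^{-2/3}$. The leading correction to the limit is a deterministic dilation.
\end{abstract}

\section{Introduction}

Fix $\beta>0$. The truncated circular beta ensemble of size $n$ is the random subset $\Lambda_n=\Lambda_{n,\beta}=\{z_1,\dots,z_n\}$ of the unit disk $\D$ with joint density
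\begin{equation}\label{eq:density}
\Big(\frac{\beta}{2\pi}\Big)^n\prod_{j,k=1}^n|1-z_j\bar z_k|^{\frac\beta2-1}\prod_{j<k}|z_j-z_k|^2 .
\end{equation}
Killip and Kozhan \cite{KK} obtained it as the spectrum of the Killip--Nenciu matrix \cite{KN} of size $n+1$ with its first row and column deleted. For $\beta=2$ it is the truncated Haar unitary ensemble of \.Zyczkowski and Sommers \cite{ZS}, which is determinantal. No such structure is known for other $\beta$.

Two scaling limits have been identified. At the edge, Li and Valk\'o \cite{LV} proved that the image of $\Lambda_n$ under $z\mapsto-in\log z$ converges in law to a point process $\mathcal X_\beta$ in the upper half-plane $\mathbb H$. The bulk limit involves the Gaussian analytic function
\[
f(z)=\sum_{k\ge0}\xi_kz^k,\qquad \xi_k\text{ i.i.d.\ standard complex Gaussian.}
\]
Peres and Vir\'ag \cite{PV} showed that its zero set $\Lambda$ is determinantal with the Bergman kernel $\pi^{-1}(1-z\bar w)^{-2}$. Put
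\[
B_n(z)=\prod_{k=1}^n\frac{z-z_k}{1-z\bar z_k},\qquad \theta=\frac\beta2,\qquad N=\theta n .
\]
The following result is due to Krishnapur \cite{Kr} for $\beta=2$, and to Li, Liu and Najnudel in general.

\begin{thmx}[\cite{LLN}]\label{thm:A}
As $n\to\infty$, $\sqrt N B_n\Rightarrow f$ uniformly on compact subsets of $\D$. Hence $\Lambda_n\Rightarrow\Lambda$ in the vague topology.
\end{thmx}

Theorem \ref{thm:A} describes a bounded number of the $n$ eigenvalues and carries no rate, although a remark in \cite{LLN} outlines how a rate on compact sets could be obtained. We know of no result for general $\beta$ at distances between $1/n$ and $1$ from the circle. Our first theorem covers all of them. Below, $\|\cdot\|_p$ is the norm of $L^p(\pr)$, and the constants $c,C>0$ depend at most on $\beta$ unless stated otherwise.

\begin{theorem}\label{thm:coupling}
For every $n\ge1$ there is a coupling of $B_n$ and $f$ such that
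\begin{equation}\label{eq:coupling}
\|\sqrt NB_n(z)-f(z)\|_2\le\frac{C}{n(1-|z|^2)^{3/2}}\qquad\text{for all }z\in\D .
\end{equation}
If $|z|\to1$ and $n(1-|z|)\to\infty$, then for large $n$ every coupling satisfies the reverse inequality, with $c$ in place of $C$.
\end{theorem}

Since $\|f(z)\|_2=(1-|z|^2)^{-1/2}$, the relative error is of order $1/(n(1-|z|))$. Let $\varphi_w(\zeta)=(\zeta+w)/(1+\bar w\zeta)$ and $\D_r=\{|z|<r\}$, and write $\dtv$ for the total variation distance between laws.

\begin{corollary}\label{cor:bulk}
For a sequence $w_n\in\D$ the following are equivalent.
\begin{enumerate}
\item[(a)] $n(1-|w_n|)\to\infty$.
\item[(b)] $\sqrt{N\varphi_{w_n}'}\;B_n\circ\varphi_{w_n}\Rightarrow f$ uniformly on compact subsets of $\D$.
\item[(c)] $\varphi_{w_n}^{-1}(\Lambda_n)\Rightarrow\Lambda$ in the vague topology.
\item[(d)] $\dtv(\varphi_{w_n}^{-1}(\Lambda_n)\cap\D_r,\Lambda\cap\D_r)\to0$ for every $r<1$.
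\end{enumerate}
\end{corollary}

Theorem \ref{thm:A} is the case $w_n=0$ of (b) and (c). We also obtain the edge-to-bulk transition, which was noted for $\beta=2$ and posed as a problem for general $\beta$ in Section 8.2 of \cite{LV}.

\begin{corollary}\label{cor:edge}
As $s\to\infty$, the process $s^{-1}\mathcal X_\beta$ converges in law, in the vague topology on $\mathbb H$, to the image of $\Lambda$ under $\zeta\mapsto i(1-\zeta)/(1+\zeta)$.
\end{corollary}

Our main result concerns all the eigenvalues in a growing disk at once. Let
\[
d_n(r)=\dtv(\Lambda_n\cap\D_r,\Lambda\cap\D_r),\qquad x_n(r)=\frac{|1-2/\beta|}{n(1-r)^{3/2}} .
\]

\begin{theorem}\label{thm:tv}
There are absolute constants $c,C,c_*>0$ such that the following holds for every $\beta\ne2$.
\begin{enumerate}
\item[(i)] For $n\ge n_0(\beta)$ and all $r\in[\frac12,1)$,
\[
c\min\{1,x_n(r)\}\le d_n(r)\le C\min\{1,x_n(r)\}.
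\]
\item[(ii)] As $n\to\infty$, $\ \sup_{1/2\le r<1}|d_n(r)-\erf(c_*x_n(r))|\to0$.
\end{enumerate}
Moreover $\sqrt2/8\le c_*\le\sqrt{2\zeta(3)}/8$, so that $0.176<c_*<0.194$.
\end{theorem}

Thus the eigenvalues in $\D_{r_n}$ can be coupled to \emph{coincide} with the zeros of $f$, with probability tending to one, if and only if $n^{2/3}(1-r_n)\to\infty$. On a fixed disk the rate is exactly $1/n$. The case $\beta=2$ is different, since there $d_n(r)\le\sum_{k>n}r^{2k}$ (see Section \ref{sec:bergman}). An error function profile of the same kind appears in the transition from Wishart matrices to the GOE \cite{RR}.

Theorem \ref{thm:tv} rests on the identification of the first correction to the limit.

\begin{theorem}\label{thm:dilation}
Let $h=(1-2/\beta)/n$. For all $n\ge2$ and $0<r<1$,
\[
\dtv\big(\Lambda_n\cap\D_r,\ (e^{-h/2}\Lambda)\cap\D_r\big)\le\frac{C(\log n)^{13}}{n^2(1-r)^{5/2}} .
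\]
\end{theorem}

For example, for fixed $r$ the hole probability is
\[
\pr(\Lambda_n\cap\D_r=\emptyset)=\prod_{k\ge1}(1-e^{kh}r^{2k})+O(n^{-2}(\log n)^{13}).
\]

\medskip
\noindent{\bf Outline of the paper}: Section \ref{sec:background} collects what we need about the Schur algorithm and the Bergman process. Section \ref{sec:bulk} proves Theorem \ref{thm:coupling} and its corollaries. In Section \ref{sec:dilation} we prove Theorem \ref{thm:dilation} by comparing $B_n$ with a dilated $\beta=2$ model of size $\lceil N\rceil$. Section \ref{sec:tv} studies the effect of a small dilation on $\Lambda$ and proves Theorem \ref{thm:tv}.

\section{Background}\label{sec:background}

\subsection{The Szeg\H o recursion and Schur parameters}

Let $\alpha_k$, $k\ge0$, be independent and rotationally invariant, with $|\alpha_k|^2\sim\mathrm{Beta}(1,\theta(k+1))$. By \cite{KK}, the zeros of the $n$th orthogonal polynomial with these Verblunsky coefficients have density \eqref{eq:density}. As in \cite{LLN}, the Szeg\H o recursion therefore realizes the Blaschke products as
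\begin{equation}\label{eq:rec}
B_0=1,\qquad B_{k+1}=\frac{zB_k-\bar\alpha_k}{1-\alpha_kzB_k}.
\end{equation}
So the Schur parameters of $B_n$ are $\gamma_j=-\bar\alpha_{n-1-j}$, $0\le j<n$. They are independent, and $\gamma_j$ has density
\begin{equation}\label{eq:gamma}
\frac{N_j}{\pi}(1-|\gamma|^2)^{N_j-1},\qquad N_j=N-\theta j .
\end{equation}

We use the following classical facts, which follow by induction from the Schur step $B=(\gamma_0+u)/(1+\bar\gamma_0u)$. Their use as a change of variables is familiar from random moment problems, see e.g.\ \cite{GNRW}.

\begin{fact}[\cite{Schur}]\label{fact:schur}
Let $B=\sum b_kz^k$ be a Schur function with parameters $\gamma_0,\dots,\gamma_{m-1}\in\D$. For $k<m$, the difference $b_k-\gamma_k\prod_{j<k}(1-|\gamma_j|^2)$ is a smooth function of $\gamma_0,\dots,\gamma_{k-1}$. The resulting injective map $\D^m\to\C^m$ has in its range the coefficient vector of every polynomial of degree less than $m$ with supremum less than $1$ on $\D$. If $T_k(b)$ is the lower triangular Toeplitz matrix $(b_{i-j})_{0\le i,j<k}$, then
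\[
\det(I-T_k(b)^*T_k(b))=\prod_{j<k}(1-|\gamma_j|^2)^{k-j},\qquad k\le m.
\]
\end{fact}

\subsection{The Bergman process}\label{sec:bergman}

Comparing covariances shows that $\sqrt{\varphi_w'}\,f\circ\varphi_w$ has the law of $f$. In particular $\Lambda$ is M\"obius invariant.

Let $e_k(z)=\sqrt{k/\pi}\,z^{k-1}$ for $k\ge1$. For $t>0$ let $P_t$ be the law of the determinantal process on $\D$ with kernel $\sum_kp_ke_k(z)\overline{e_k(w)}$, where $p_k=e^{-kt}$. If $r^2=e^{-t}$, then $r^{-1}(\Lambda\cap\D_r)$ has law $P_t$.

By \cite[Theorem 4.5.3]{HKPV}, a sample $X$ of $P_t$ can be drawn in two steps. First choose a set $\cI\subset\{1,2,\dots\}$ which contains each $k$ independently with probability $p_k$. Then sample the determinantal process with the projection kernel $\sum_{k\in\cI}e_k(z)\overline{e_k(w)}$. For $\Lambda_{M,2}$ in place of $\Lambda$, the same description holds with $\cI$ restricted to $k\le M$. Consequently
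\begin{equation}\label{eq:cue}
\dtv(\Lambda_{M,2}\cap\D_r,\Lambda\cap\D_r)\le\sum_{k>M}r^{2k}.
\end{equation}

\section{Limits throughout the bulk}\label{sec:bulk}

\subsection{The optimal coupling}

Fix $z\in\D$, write $\eps=1-|z|^2$, and abbreviate $B_k=B_k(z)$. With $u=zB_k$, the recursion \eqref{eq:rec} reads
\begin{equation}\label{eq:step}
B_{k+1}=(1-|\alpha_k|^2)u-\bar\alpha_k+\Delta_k,\qquad \Delta_k=\frac{(1-|\alpha_k|^2)\alpha_ku^2}{1-\alpha_ku}.
\end{equation}
We have $|\Delta_k|\le2|\alpha_k||u|^2$. By rotational invariance, $\Delta_k$ and $\bar\alpha_k$ have mean zero given $\alpha_0,\dots,\alpha_{k-1}$ and $|\alpha_k|$.

\begin{lemma}\label{lem:moments}
For $p\ge2$ and $k\ge0$ we have $\|B_k(z)\|_p\le Cp\,((k+1)\eps)^{-1/2}$.
\end{lemma}

\begin{proof}
If $\ev[Z\mid Y]=0$, then $\|Y+Z\|_p^2\le\|Y\|_p^2+(p-1)\|Z\|_p^2$. This is the $2$-smoothness of $L^p$, see \cite{Pin}. Since $\|\alpha_k\|_p^2\le Cp/(k+1)$, equation \eqref{eq:step} gives
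\[
\|B_{k+1}\|_p^2\le|z|^2\|B_k\|_p^2+Cp^2/(k+1).
\]
Iterating from the index $\lfloor k/2\rfloor$, where we use $|B_{\lfloor k/2\rfloor}|\le1$, we get $\|B_k\|_p^2\le e^{-k\eps/2}+Cp^2/((k+1)\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coupling}]
We use the coupling suggested in \cite{LLN}, namely
\[
\gamma_j=\frac{\xi_j}{|\xi_j|}\big(1-e^{-|\xi_j|^2/N_j}\big)^{1/2},\qquad 0\le j<n .
\]
Let $J=\lceil n/2\rceil$. Iterating \eqref{eq:step} gives
\[
B_n-\sum_{j<J}\gamma_jz^j=z^JB_{n-J}-\sum_{j<J}z^{j+1}|\gamma_j|^2B_{n-1-j}+\sum_{j<J}z^j\Delta_{n-1-j}.
\]
Each of the three terms on the right has $L^2$ norm at most $C(n\eps)^{-3/2}$. The first is bounded by $e^{-n\eps/4}$. By Lemma \ref{lem:moments}, the second has norm at most $C\sum_j|z|^jn^{-1}(n\eps)^{-1/2}$. The third is a sum of orthogonal terms, and $\|\Delta_{n-1-j}\|_2\le Cn^{-1/2}(n\eps)^{-1}$.

Next, $|\gamma_j-\xi_j/\sqrt{N_j}|\le|\xi_j|^3N_j^{-3/2}$, so $\|\sqrt N\gamma_j-\xi_j\|_2\le C(j+1)/n$ for $j<J$. These differences are independent and centered. Hence
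\[
\Big\|\sqrt N\sum_{j<J}\gamma_jz^j-f(z)\Big\|_2^2\le\frac C{n^2}\sum_{j\ge0}(j+1)^2|z|^{2j}+\frac{|z|^{2J}}{\eps}\le\frac{C}{n^2\eps^3},
\]
and \eqref{eq:coupling} follows.

For the lower bound, suppose that $\eps\to0$ and $\nu:=(N\eps)^{-1}\to0$. We compute the fourth cumulant $\cK(Z)=\ev|Z|^4-2(\ev|Z|^2)^2$. Put $y=|u|^2$ and $q=|\alpha_k|^2$, so that $1-|B_{k+1}|^2=(1-q)(1-y)|1-\alpha_ku|^{-2}$. Averaging over the phase of $\alpha_k$, we find that given $(y,q)$ the mean and the variance of $|B_{k+1}|^2$ are
\begin{align*}
y+\frac{q(1-y)^2}{1-qy}&=y+q(1-y)^2+O(q^2y),\\
\frac{2qy(1-q)^2(1-y)^2}{(1-qy)^3}&=2qy(1-y)^2+O(q^2y).
\end{align*}
With $\sigma_k=\ev q$ we have $\ev q^2=2\sigma_k^2+O(\sigma_k^3)$. Therefore
\[
\cK(B_{k+1})=|z|^4\cK(B_k)+4\sigma_k\Cov(y,(1-y)^2)+O(\sigma_k^2\,\ev y+\sigma_k^3).
\]
Consider the indices $n-\lceil\sqrt{n/\eps}\,\rceil\le k<n$. Uniformly in these, $\sigma_k\sim\nu\eps$. By \eqref{eq:coupling} and Lemma \ref{lem:moments}, all moments of $y/\nu$ converge to those of a standard exponential variable. So the last two terms equal $-(8+o(1))\nu^3\eps$. The initial value of $\cK$ is damped by $e^{-2\sqrt{n\eps}}=o(\nu^3)$, and summing the recursion gives $\cK(B_n)\sim-4\nu^3$.

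Thus $F=\sqrt{N\eps}B_n$ has $\cK(F)\sim-4\nu$, while $G=\sqrt\eps f(z)$ has $\cK(G)=0$. Both are bounded in $L^6$. So every coupling satisfies $\nu\le C\|F-G\|_2$, which is the claim.
\end{proof}

\subsection{From cell counts to total variation}

Let $U$ be a relatively compact Borel subset of $\D$, and let $0<\delta\le1/8$. A \emph{$\delta$-partition} of $U$ is a finite partition into Borel cells $Q$ of positive area such that $\operatorname{diam}Q\le\delta(1-|z|)$ for all $z\in Q$. Let $D_z$ be the disk of center $z$ and radius $(1-|z|)/2$, and let $U^+=\bigcup_{z\in U}D_z$.

For a point process $X$, let $X^\sharp$ be obtained from $X\cap U$ by replacing each point with an independent uniform point of its cell. The law of $X^\sharp$ depends only on the joint law of the cell counts.

\begin{lemma}\label{lem:cells}
If $X=\Lambda_n$ or $X=\Lambda$, then for every $\ell\ge0$,
\[
\dtv(X\cap U,X^\sharp)\le C\delta\ell+\pr(|X\cap U^+|>\ell).
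\]
\end{lemma}

\begin{proof}
By \eqref{eq:cue} it suffices to treat $\Lambda_n$. By \eqref{eq:density}, the conditional density of $z_i$ given the other points is $p(z)=|H(z)|^2(1-|z|^2)^{\theta-1}$. Here $H$ is a constant multiple of $\prod_{k\ne i}(z-z_k)(1-z\bar z_k)^{\theta-1}$, which is analytic in $\D$. If $z$ and $z'$ lie in the same cell, the Cauchy estimates for $H$ and $H'$ give
\[
|p(z)-p(z')|\le C\delta(1-|z|)^{-2}\int_{D_z}p .
\]
Let $\bar p$ be the cellwise average of $p$. Fubini's theorem yields $\int_U|p-\bar p|\le C\delta\int_{U^+}p$.

Let $\mu$ be the law \eqref{eq:density} restricted to the event $\{|\Lambda_n\cap U^+|\le\ell\}$. Let $K_i$ be the Markov kernel that resamples $z_i$ in its cell if $z_i\in U$, and does nothing otherwise. Moving $z_i$ within $U^+$ does not affect the event, so $\|\mu K_i-\mu\|\le C\delta\,\mu(z_i\in U^+)$. By telescoping,
\[
\|\mu K_1\cdots K_n-\mu\|\le\sum_i\|\mu K_i-\mu\|\le C\delta\ell .\qedhere
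\]
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:bulk}]
Write $\varphi=\varphi_{w_n}$. We have $1-|\varphi(\zeta)|^2=|\varphi'(\zeta)|(1-|\zeta|^2)$ and $|\varphi'|\ge(1-|w_n|^2)/4$. So \eqref{eq:coupling} gives
\[
\big\|\sqrt{\varphi'(\zeta)}\,(\sqrt NB_n-f)(\varphi(\zeta))\big\|_2\le\frac{C}{n(1-|w_n|)(1-|\zeta|^2)^{3/2}}.
\]
Cauchy's formula makes this uniform on compact sets, and the invariance of $f$ shows that (a) implies (b). Hurwitz's theorem shows that (b) implies (c). Clearly (d) implies (c).

Assume (c), and fix $r$ and $\delta$. Cut $\D_r$ by a fine square grid. As $\varphi$ is a hyperbolic isometry, the images of the cells form a $\delta$-partition of $U=\varphi(\D_r)$ for every $n$. Also $U^+\subset\varphi(\D_{r'})$ for some $r'<1$ depending only on $r$. By (c) and the invariance of $\Lambda$, the cell counts of $\Lambda_n$ and $\Lambda$ are at total variation distance $o(1)$. By Lemma \ref{lem:cells}, the upper limit of the distance in (d) is at most $C\delta\ell+2\pr(|\Lambda\cap\D_{r'}|>\ell)$. Letting $\delta\to0$ and then $\ell\to\infty$ proves (d).

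Finally, suppose that $n(1-|w_n|)$ stays bounded along a subsequence. By rotational invariance we may take $w_n\ge0$. Then $\varphi$ maps the half-disk $\{\Re\zeta>0\}$ into $\{|1-z|\le2(1-w_n)\}$. Again by rotational invariance, this set contains on average at most $Cn(1-w_n)$ points of $\Lambda_n$. But $\Lambda$ has infinite mean in the half-disk, so (c) fails by Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:edge}]
Let $s_j\to\infty$, and fix a metric for convergence in law. By the edge limit of \cite{LV}, we can choose increasing $n_j\ge js_j$ such that $-i(n_j/s_j)\log\Lambda_{n_j}$ is within $1/j$ of $s_j^{-1}\mathcal X_\beta$. Put $w_j=e^{-s_j/n_j}$. Then $n_j(1-w_j)\to\infty$, so $\varphi_{w_j}^{-1}(\Lambda_{n_j})\Rightarrow\Lambda$ by Corollary \ref{cor:bulk}. The maps $\zeta\mapsto-i(n_j/s_j)\log\varphi_{w_j}(\zeta)$ converge locally uniformly to $i(1-\zeta)/(1+\zeta)$. Their inverses converge locally uniformly on $\mathbb H$ to the inverse of this map. The claim follows.
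\end{proof}

\section{The first correction to the limit}\label{sec:dilation}

In this section $n$ is large and $M=\lceil N\rceil$. Let $\widehat B$ be the Blaschke product of $\Lambda_{M,2}$, and set
\[
G(z)=\sqrt{M/N}\;\widehat B(e^{h/2}z).
\]
The zero set of $G$ is $e^{-h/2}\Lambda_{M,2}$. The choice of $h$ will enter through the identity $Nh=\theta-1$.

\subsection{Comparison of the Taylor coefficients}

\begin{proposition}\label{prop:coeff}
If $2\le m\le n^{9/10}$, the vectors of the first $m$ Taylor coefficients of $B_n$ and of $G$ are at total variation distance at most $Cm^{5/2}n^{-2}(\log n)^{10}$.
\end{proposition}

\begin{proof}
Identify $\C^m$ with the polynomials of degree less than $m$. Let $|\cdot|_q$ be the $L^q$ norm for the uniform probability measure on the circle, so that $|\cdot|_2$ is the Euclidean norm. For $k\le m$, the projection $\mathsf P_k$ onto the span of $1,\dots,z^{k-1}$ is a convolution with a Dirichlet kernel. Its norm on every $L^q$, $1\le q\le\infty$, is thus at most $L=C\log n$.

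Let $b,a\in\C^m$ be the initial coefficients of $B_n$ and $\widehat B$. Those of $G$ are $Da$, where $(Da)(z)=\sqrt{M/N}\,a(e^{h/2}z)$. Bernstein's inequality $|zv'|_q\le m|v|_q$ gives
\begin{equation}\label{eq:D}
|D^{\pm1}v-v|_q\le C\frac mn|v|_q,\qquad v\in\C^m,\quad q\in\{2,\infty\}.
\end{equation}
We compare the laws of $a$ and $D^{-1}b$.

\smallskip\noindent\emph{Step 1: localization.}
Let $\rho=1-1/m$ and $p=\log n$. Since $|B_n|^p$ is subharmonic, its supremum on $\D_\rho$ is at most $4m$ times its mean on the circle of radius $1-1/(2m)$. By Lemma \ref{lem:moments},
\[
\ev\sup_{\D_\rho}|B_n|^p\le4m\big(Cp\sqrt{m/n}\big)^p .
\]
Also $|b|_\infty\le\rho^{-m}\sup_{\D_\rho}|b|\le4L\sup_{\D_\rho}|B_n|$. The same bounds hold for $\widehat B$ and $a$. By Markov's inequality and \eqref{eq:D}, each of $a$ and $D^{-1}b$ lies with probability $1-O(n^{-2})$ in the convex set
\[
K=\{v\in\C^m:|v|_\infty\le\delta\},\qquad \delta=C(\log n)^2\sqrt{m/n}.
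\]
Note that $L^4\delta^2\to0$.

\smallskip\noindent\emph{Step 2: the densities.}
By Fact \ref{fact:schur}, the real Jacobian of $\gamma\mapsto b$ is $\prod_{j<m}(1-|\gamma_j|^2)^{2(m-1-j)}$. Put $E_k=-\sum_{j<k}\log(1-|\gamma_j|^2)$. By \eqref{eq:gamma}, on $\{|b|_\infty<1\}$ the density of $b$ is proportional to $e^{-V_{N,\theta}}$, where
\[
V_{N,\theta}=(N+1-\theta m)E_m+(\theta-2)\sum_{k=1}^mE_k .
\]
Writing $R_k(b)=E_k-\sum_{j<k}|b_j|^2$, we get
\begin{equation}\label{eq:V}
V_{N,\theta}=\sum_{k<m}\big(N+1-2m+(2-\theta)k\big)|b_k|^2+(N+1-\theta m)R_m+(\theta-2)\sum_{k=1}^mR_k .
\end{equation}
Likewise the density of $a$ is proportional to $e^{-V_{M,1}}$, with the same functions $R_k$.

\smallskip\noindent\emph{Step 3: the remainders.}
Deleting the first row and column of $I-T_k^*T_k$ leaves $I-T_{k-1}^*T_{k-1}$. So Fact \ref{fact:schur} and Cramer's rule give
\begin{equation}\label{eq:E}
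E_k=\log\Big(1+\sum_{p\ge1}\langle1,(T_k(b)^*T_k(b))^p1\rangle\Big).
\end{equation}
For a real multilinear form $Q$ on $\C^m$, let $[Q]$ be the least constant such that, for all $i\ne j$,
\[
|Q(v_1,\dots,v_d)|\le[Q]\,|v_i|_2|v_j|_2\prod_{l\ne i,j}|v_l|_\infty .
\]
Since $|v|_2\le|v|_\infty$, products of forms satisfy $[Q_1\otimes Q_2]\le[Q_1][Q_2]$. We have $T_k(v)x=\mathsf P_k(vx)$ and $T_k(v)^*x=\mathsf P_k(\bar vx)$. By H\"older's inequality, the form $\Re\langle1,T_k(v_1)^*T_k(v_2)\cdots T_k(v_{2p})1\rangle$ has $[\,\cdot\,]\le L^{2p}$.

Expand the logarithm in \eqref{eq:E}. The terms of degree $2p$ are indexed by the $2^{p-1}$ compositions of $p$, and the term of degree two is $\sum_{j<k}|b_j|^2$. Hence, for $|b|_\infty\le2\delta$,
\[
R_k(b)=\sum_{p\ge2}Q_{k,p}(b,\dots,b),\qquad[Q_{k,p}]\le(2L^2)^p .
\]
Differentiate term by term. To compare $R_k\circ D$ with $R_k$, replace the arguments one at a time and use \eqref{eq:D}. We obtain
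\begin{equation}\label{eq:R}
|\nabla R_k|_2\le CL^4\delta^3,\qquad\|\nabla^2R_k\|\le CL^4\delta^2,\qquad|\nabla(R_k\circ D-R_k)|_2\le C\frac mnL^4\delta^3 .
\end{equation}
The first two bounds hold on $2K$ and the third on $K$.

\smallskip\noindent\emph{Step 4: cancellation.}
Let $U_0=V_{M,1}$ and $U_1=V_{N,\theta}\circ D$. Conditioned on $K$, the laws of $a$ and $D^{-1}b$ have densities proportional to $e^{-U_0}$ and $e^{-U_1}$. By \eqref{eq:V} and \eqref{eq:R}, both potentials have Hessian at least $cn$ on $K$. Because $Nh=\theta-1$, the $k$th coefficient of the quadratic part of $U_1-U_0$ is
\[
\frac MNe^{hk}\big(N+1-2m+(2-\theta)k\big)-(M+1-2m+k)=O(m^2/n).
\]
The rest of $U_1-U_0$ is $N(R_m\circ D-R_m)$ plus a combination of the functions $R_k$ and $R_k\circ D$ whose coefficients have absolute sum $O(m)$. Therefore
\[
\sup_K|\nabla(U_1-U_0)|_2\le C\Big(\frac{m^2\delta}{n}+mL^4\delta^3\Big)\le Cm^{5/2}n^{-3/2}(\log n)^{10}.
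\]
Let $\mu_s$ be the probability measure on $K$ with density proportional to $e^{-(1-s)U_0-sU_1}$. Differentiating in $s$ gives
\[
\dtv(\mu_0,\mu_1)\le\frac12\int_0^1\Var_{\mu_s}(U_1-U_0)^{1/2}\,ds .
\]
The Brascamp--Lieb inequality \cite{BL} states in particular that a potential with Hessian at least $\lambda>0$ on a convex set satisfies $\Var g\le\lambda^{-1}\ev|\nabla g|_2^2$. We apply it with $\lambda=cn$ and add the error from Step 1. This proves the proposition.
\end{proof}

\subsection{Comparison of the zeros}

\begin{proof}[Proof of Theorem \ref{thm:dilation}]
We may assume that $n$ is large and $1-r\ge n^{-4/5}$, since otherwise the bound is trivial. Take $m=\lceil20\log n/(1-r)\rceil$. By Proposition \ref{prop:coeff}, we can couple $B_n$ and $G$ so that their first $m$ coefficients agree outside an event of probability at most $C(\log n)^{13}n^{-2}(1-r)^{-5/2}$.

The Taylor coefficients of a Blaschke product are bounded by $1$, and $\rho:=re^{|h|/2}\le1-(1-r)/2$. So when the coefficients agree,
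\begin{equation}\label{eq:tail}
\sup_{|z|\le r}|B_n-G|\le\frac{C\rho^m}{1-\rho}\le Cn^{-9}.
\end{equation}

Cut $\D_r$ by a square grid of mesh $n^{-4}$, and let $\Gamma$ be the union of the boundaries of the cells. By \eqref{eq:rec}, $|B_n(z)|\le s$ implies $|\gamma_0+zB_{n-1}(z)|\le2s$. Now $\gamma_0$ is independent of $B_{n-1}$ and has density at most $N/\pi$, so $\pr(|B_n(z)|\le s)\le4Ns^2$. Moreover $|B_n'|\le n$ on $\overline{\D}_r$, and $\Gamma$ has an $n^{-9}$-net with at most $Cn^{13}$ points. A union bound gives
\[
\pr\big(\min_\Gamma|B_n|\le n^{-8}\big)\le Cn^{13}\cdot N\cdot n^{-16}\le Cn^{-2}.
\]
Outside the two exceptional events, \eqref{eq:tail} and Rouch\'e's theorem show that $\Lambda_n$ and $e^{-h/2}\Lambda_{M,2}$ have the same number of points in every cell.

The cells form a $Cn^{-3}$-partition of $\D_r$, and their dilates by $e^{h/2}$ form one of $\D_{re^{h/2}}$. Uniform resampling commutes with dilations. We apply Lemma \ref{lem:cells} to $\Lambda_n$ with $\ell=n$, and to $\Lambda_{M,2}$ with $\ell=M$. It shows that passing from the cell counts to the point processes costs at most $Cn^{-2}$. By \eqref{eq:cue}, replacing $\Lambda_{M,2}$ with $\Lambda$ also costs at most $Cn^{-2}$.
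\end{proof}

\section{The total variation threshold}\label{sec:tv}

Let $r^2=e^{-t}$. When $t>h$, Theorem \ref{thm:dilation} gives
\begin{equation}\label{eq:reduce}
\big|d_n(r)-\dtv(P_t,P_{t-h})\big|\le C(\log n)^{13}n^{-2}(1-r)^{-5/2}.
\end{equation}
It remains to study the family $P_t$, which does not involve $\beta$. Until the proof of Theorem \ref{thm:tv}, $h$ is a free real parameter. We use the pair $(\cI,X)$ of Section \ref{sec:bergman}.

\subsection{The order of the distance}

\begin{proposition}\label{prop:order}
There are absolute constants $c_0,c,C>0$ such that, if $0<t\le\log4$ and $|h|t^{-3/2}\le c_0$, then
\[
c|h|t^{-3/2}\le\dtv(P_t,P_{t-h})\le C|h|t^{-3/2}.
\]
\end{proposition}

\begin{proof}
For small $c_0$ we have $|h|\le t/2$. The conditional law of $X$ given $\cI$ does not depend on the parameter. The Fisher information of $\cI$ at parameter $s$ is $\sum_kk^2/(e^{ks}-1)\le Cs^{-3}$. Integrating its square root between $t-h$ and $t$ gives the upper bound.

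For the lower bound let $u=\sqrt t/10$, and consider the characteristic function of the number of points under $P_s$,
\[
\chi(s)=\prod_k\big(1+e^{-ks}(e^{iu}-1)\big).
\]
Then $|\chi(t)|^2\ge\prod_k(1-u^2e^{-kt})\ge0.99$, and
\[
\frac{d}{ds}\log\chi(s)=-(e^{iu}-1)\sum_k\frac{ke^{-ks}}{1+e^{-ks}(e^{iu}-1)} .
\]
The denominators are within $1/8$ of $1$. Hence $|\log(\chi(t-h)/\chi(t))|\asymp|h|ut^{-2}\asymp|h|t^{-3/2}$. For small $c_0$ we conclude that $2\dtv(P_t,P_{t-h})\ge|\chi(t-h)-\chi(t)|\ge c|h|t^{-3/2}$.
\end{proof}

\subsection{The information in the points}

Put $\omega_k=p_k/(1-p_k)$ and $v_z=(\sqrt{\omega_k}\,e_k(z))_{k\ge1}\in\ell^2$. Let $G_X$ be the Gram matrix of the vectors $v_z$, $z\in X$, and let $\Pi=\Pi_X$ be the orthogonal projection onto their span. The joint density of $(\cI,X)$ is proportional to $|\det(v_z(k))_{k\in\cI,z\in X}|^2$. By the Cauchy--Binet formula, the Janossy density of $X$ is proportional to $\det G_X$. Moreover, given $X$, the set $\cI$ is determinantal with kernel $\Pi$. In particular $\ev\Pi_{kk}=p_k$. For a real diagonal operator $c=(c_k)$ and $S=\sum_{k\in\cI}c_k$ we have
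\begin{equation}\label{eq:cond}
\begin{gathered}
\ev[S\mid X]=\tr\Pi c,\qquad\Var(S\mid X)=\tr\Pi c^2-\tr\Pi c\Pi c,\\
\ev[e^{\lambda S}\mid X]=\det\big(I+\Pi(e^{\lambda c}-1)\Pi\big).
\end{gathered}
\end{equation}

We identify a function $a$ on $(0,\infty)$ with the diagonal operator $(a(kt))_{k\ge1}$, and set $S_a=\sqrt t\sum_{k\in\cI}a(kt)$. The relevant function is $a_0(x)=x/(1-e^{-x})$, because $\partial_t\log\omega_k=-a_0(kt)/t$. As $t\to0$,
\[
\Var S_{a_0}\to\int_0^\infty\frac{x^2\,dx}{e^x-1}=2\zeta(3).
\]

\begin{proposition}\label{prop:info}
The limit $\kappa=\lim_{t\to0}\Var(\ev[S_{a_0}\mid X])$ exists, and $2\le\kappa\le2\zeta(3)$.
\end{proposition}

\begin{proof}
The upper bound is clear. The variable $S_1=\sqrt t\,|X|$ is a function of $X$, and $\Cov(S_{a_0},S_1)\to1$ while $\Var S_1\to1/2$. The lower bound follows from the Cauchy--Schwarz inequality.

We turn to the existence of the limit. Since $\Var(\ev[S_a\mid X])\le t\sum_ka(kt)^2e^{-kt}$, by approximation we may replace $a_0$ with a real $a\in C_c^\infty(0,\infty)$. Define $F_t(A)=t\,\ev\tr(AaAa)$. By \eqref{eq:cond},
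\[
\Var(\ev[S_a\mid X])=\Var S_a-t\sum_ka(kt)^2e^{-kt}+F_t(\Pi).
\]
The first two terms are convergent Riemann sums, so we must show that $F_t(\Pi)$ converges. For random contractions $A,A'$ we have
\begin{equation}\label{eq:F}
|F_t(A)-F_t(A')|\le2\|a\|_\infty^2\;t\,\ev\|A-A'\|_{\tr},
\end{equation}
where $\|\cdot\|_{\tr}$ is the trace norm. As in L\"uck's approximation argument \cite{Luck}, we control the small eigenvalues of a Gram matrix and then use moments.

\smallskip\noindent\emph{Step 1: small eigenvalues.}
Fix $R,\eta>0$. Let $\mathbb A=\{e^{-Rt}<|z|^2<1\}$ and $X'=X\cap\mathbb A$, and put
\[
W=t^2\sum_{z\in X'}v_zv_z^*,\qquad g(x)=\frac{x}{x+\eta}.
\]
Then $0\le g(W)\le\Pi$, and the nonzero eigenvalues of $W$ are those of $t^2G_{X'}$. Hence
\[
\|\Pi-g(W)\|_{\tr}\le|X\setminus X'|+\eta t^{-2}\tr G_{X'}^{-1}.
\]
The diagonal entry of $G_{X'}^{-1}$ at $z$ is the inverse squared distance from $v_z$ to the span of the other vectors of $X'$. It is therefore at most $\det G_{X\setminus\{z\}}/\det G_X$. The Janossy density is proportional to $\det G_X$, so
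\[
\ev\sum_{z\in X'}\frac{\det G_{X\setminus\{z\}}}{\det G_X}=\operatorname{area}(\mathbb A)\le\pi Rt .
\]
Also $\ev|X\setminus X'|=\sum_ke^{-k(1+R)t}\le1/(Rt)$. Thus $t\,\ev\|\Pi-g(W)\|_{\tr}\le R^{-1}+\pi\eta R$.

\smallskip\noindent\emph{Step 2: a frequency cutoff.}
Take $\psi\in C_c^\infty(0,\infty)$ with $0\le\psi\le1$, and let $\widetilde W=\psi W\psi$. The resolvent identity gives
\[
\|g(W)-g(\widetilde W)\|_{\tr}\le\eta^{-1}\|W-\widetilde W\|_{\tr}\le2\eta^{-1}\sum_{z\in X'}\|tv_z\|\,\|t(1-\psi)v_z\| .
\]
We have $\|tv_z\|\le C$ and $t\,\ev|X|\le1$. Uniformly in $z$,
\[
\|t(1-\psi)v_z\|^2\le\frac1\pi\int_0^\infty\frac{(1-\psi(x))^2x}{e^x-1}\,dx+o(1).
\]
Choose $R$, then $\eta$, then $\psi$. By \eqref{eq:F}, we can make $\limsup_{t\to0}|F_t(\Pi)-F_t(g(\widetilde W))|$ as small as we wish. It now suffices to prove that $F_t(g(\widetilde W))$ converges for fixed $R,\eta,\psi$. The constants in the last step may depend on $R$, $\psi$ and $a$.

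\smallskip\noindent\emph{Step 3: moments.}
The spectral theorem provides a finite positive measure $\nu_t$ on $[0,\infty)^2$ such that
\[
\int g_1(x)g_2(y)\,d\nu_t=t\,\ev\tr\big(g_1(\widetilde W)\,a\,g_2(\widetilde W)\,a\big).
\]
Its mass $t\tr a^2$ converges. A moment of total degree $p\ge1$ equals $t$ times the expected sum, over $(z_1,\dots,z_p)\in(X')^p$, of a cyclic product of $p$ factors. Each factor has the form
\[
\frac t\pi\sum_k\Psi(kt)(\bar z_lz_{l+1})^{k-1},\qquad\Psi(x)=\frac{\psi(x)^2a(x)^jx}{e^x-1},\quad j\in\{0,1,2\}.
\]
Write $z=e^{itu}$, where $u$ ranges over a cylinder of circumference $2\pi/t$ and height $R/2$. In these coordinates each factor is a Riemann sum which converges pointwise. Two summations by parts bound it by $C/(1+\operatorname{dist}(u_l,u_{l+1})^2)$. The kernel of $X'$ in these coordinates is also bounded and pointwise convergent. So its $q$-point correlation functions converge, and are at most $C^q$ by Hadamard's inequality.

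Group the tuples according to which of their entries coincide. There are at most $p^p$ patterns. Fixing $\Re u_1=0$ by rotational invariance produces a factor $2\pi/t$, which cancels the prefactor $t$. For each pattern the factors form a connected graph on the distinct points. Integrating along a spanning tree, we see that the pattern contributes at most $C^p$, and that its contribution converges by dominated convergence.

Hence all moments of $\nu_t$ converge, and those of degree $p$ are at most $(Cp)^p$. Such moments determine a measure, so $\nu_t$ converges weakly. In particular $F_t(g(\widetilde W))=\int g(x)g(y)\,d\nu_t$ converges.
\end{proof}

\subsection{The critical window}

The next statement is a local asymptotic normality result in the sense of Le Cam. We need a concentration inequality of Pemantle and Peres \cite[Theorem 3.5]{PP}. If $X$ is determinantal with $\ev|X|=\mu<\infty$, and $\Phi$ changes by at most $1$ when a point is added, then
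\begin{equation}\label{eq:PP}
\pr(|\Phi(X)-\ev\Phi(X)|\ge s)\le5\exp\Big(-\frac{s^2}{16(s+2\mu)}\Big).
\end{equation}

\begin{proposition}\label{prop:lan}
If $t\to0$ and $ht^{-3/2}\to\tau\in\R$, then $\dtv(P_t,P_{t-h})\to\erf(|\tau|\sqrt{\kappa/8})$.
\end{proposition}

\begin{proof}
Let $c_k=\log(\omega_k(t-h)/\omega_k(t))$ for $k\le t^{-9/8}$, and $c_k=0$ otherwise. Put $T=\sum_kc_k(\mathbf 1_{k\in\cI}-p_k)$. Tilting the law of $\cI$ by $e^T/\ev e^T$ changes $p_k$ into $e^{-k(t-h)}$ for $k\le t^{-9/8}$. The larger indices are present with probability $o(1)$ under either parameter. Therefore
\begin{equation}\label{eq:LR}
\dtv(P_t,P_{t-h})=\ev\Big(1-\frac{\ev[e^T\mid X]}{\ev e^T}\Big)_++o(1).
\end{equation}

For $k\le t^{-9/8}$ we have $c_k=(h/t)\,a_0(kt)(1+O(|h|/t))$. It follows that
\[
\|c\|:=\max_k|c_k|=O(t^{3/8}),\qquad\sum_kp_kc_k^2=O(1),\qquad\|T-\tau(S_{a_0}-\ev S_{a_0})\|_2\to0 .
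\]
Let $\sigma_0^2=2\zeta(3)\tau^2$ and $\sigma^2=\kappa\tau^2$. By independence, $\ev e^{\lambda T}\to e^{\lambda^2\sigma_0^2/2}$ for every $\lambda\in\C$.

Write $T_X=\ev[T\mid X]$ and $\Sigma_X=\Var(T\mid X)$. Proposition \ref{prop:info} gives $\ev\Sigma_X\to\sigma_0^2-\sigma^2$. Adding a point to $X$ adds a projection of rank at most one to $\Pi$. By \eqref{eq:cond}, this changes $\Sigma_X$ by at most $4\|c\|^2=O(t^{3/4})$. Since $\ev|X|\le1/t$, inequality \eqref{eq:PP} shows that $\Sigma_X\to\sigma_0^2-\sigma^2$ in probability.

For fixed $\lambda$, the operator $A=\Pi(e^{\lambda c}-1)\Pi$ satisfies $\|A\|=O(\|c\|)$ and $\|A\|_{\mathrm{HS}}^2=O(\tr\Pi c^2)$. We expand $\log\det(I+A)$ to second order in \eqref{eq:cond} and obtain
\[
\ev[e^{\lambda T}\mid X]=\exp\Big(\lambda T_X+\frac{\lambda^2}2\Sigma_X+O(\|c\|\tr\Pi c^2)\Big).
\]
The error term tends to zero in probability, because $\ev\tr\Pi c^2=\sum_kp_kc_k^2=O(1)$.

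For imaginary $\lambda$, take expectations and use bounded convergence. This gives $\ev e^{\lambda T_X}\to e^{\lambda^2\sigma^2/2}$, so $T_X\Rightarrow\sigma Z$ with $Z$ standard normal. The case $\lambda=1$ then shows that the ratio in \eqref{eq:LR} converges in law to $e^{\sigma Z-\sigma^2/2}$. Finally, $\ev(1-e^{\sigma Z-\sigma^2/2})_+=\erf(\sigma/\sqrt8)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Let $h=(1-2/\beta)/n\ne0$ again, so that $x_n(r)=|h|(1-r)^{-3/2}$. For $r\ge1/2$ we have $2(1-r)\le t\le4(1-r)$. On any range $x_n(r)\le A$ we have $1-r\ge c_{\beta,A}n^{-2/3}$. There the error in \eqref{eq:reduce} is $O(n^{-1/3}(\log n)^{13})\,x_n(r)=o(x_n(r))$, uniformly in $r$.

Proposition \ref{prop:order} now gives (i) when $x_n(r)\le c_0$. For larger $r$, (i) follows because $d_n(r)$ is nondecreasing in $r$ and at most $1$.

Set $c_*=\sqrt\kappa/8$. The bounds on $c_*$ come from Proposition \ref{prop:info}. To prove (ii), it suffices to consider sequences $r_n$ along which $x_n(r_n)\to x\in[0,\infty]$. The case $x=0$ follows from (i). If $0<x<\infty$, then $t\sim2(1-r_n)\to0$ and $|h|t^{-3/2}\to x/\sqrt8$. So \eqref{eq:reduce} and Proposition \ref{prop:lan} give $d_n(r_n)\to\erf(c_*x)$. If $x=\infty$, monotonicity gives $\liminf d_n(r_n)\ge\erf(c_*A)$ for every $A$, and hence $d_n(r_n)\to1$.
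\end{proof}

\begin{remark}
We have no closed form for $c_*$. Theorem \ref{thm:dilation} shows that the dilated process remains a good approximation up to distance $n^{-4/5}$ from the circle, apart from logarithmic factors. We do not prove that this second exponent is optimal. Truncations of higher rank and the circular Jacobi ensembles, both mentioned in \cite{LLN}, are not treated here.
\end{remark}

\end{document}
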